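\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Equivalence of nonlocal and local parabolic Calder\'on problems]{Equivalence of the nonlocal and local parabolic Calder\'on problems for measurable time-dependent coefficients}
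\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exterior Cauchy data of $(\p_t-\nabla\cdot\sigma\nabla)^s$ determine, and are determined by, the lateral Cauchy data of $\p_t-\nabla\cdot\sigma\nabla$. The elliptic matrix $\sigma(t,x)$ is only bounded and measurable, and may be complex and non-symmetric. When the exterior is connected and Euclidean, sources and observations may be placed in arbitrary open subsets of space-time. Such data are equivalent to the full lateral Cauchy data between the first source time and the last observation time. It even suffices to know the Taylor series, at one point, of the response to one explicit smooth pulse. An example shows that the pulse cannot be replaced by an arbitrary nonzero input.

\medskip
\noindent{\bf Keywords.} Calder\'on problem, nonlocal parabolic operators, time-dependent measurable coefficients, single measurement, backward uniqueness.

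\noindent{\bf Mathematics Subject Classification (2020)}: 35K10, 35R11, 35R30
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This paper compares two inverse problems attached to the same parabolic operator. Fix $n\ge2$, $s\in(0,1)$, $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^n$, and put $\Sigma:=\p\Omega$ and $\Omega_e:=\R^n\setminus\overline\Omega$. The letter $J$ denotes an interval $(a,b)\subset(-T,T)$. For $D\subset\R^n$ we write $D_J:=J\times D$ and $D_T:=(-T,T)\times D$. Let
\[
\cH:=\p_t-\nabla\cdot(\sigma(t,x)\nabla),
\]
where $\sigma:\R^{n+1}\to\C^{n\times n}$ is measurable and, for some $c_0\in(0,1)$,
\begin{equation}\label{ell}
\re(\sigma\xi\cdot\overline\xi)\ge c_0|\xi|^2,\qquad|\sigma\xi|\le c_0^{-1}|\xi|\qquad\text{for all }\xi\in\C^n.
\end{equation}
The local measurements on $J$ are the \emph{lateral Cauchy data}
\begin{equation}\label{localdata}
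\cC_{\Sigma_J}:=\big\{(V|_{\Sigma_J},\sigma\p_\nu V|_{\Sigma_J}):\ \cH V=0\text{ in }\Omega_J,\ V(a,\cdot)=0\big\},
\end{equation}
where $V\in L^2(J;H^1(\Omega))$. For the nonlocal measurements, take $q\in L^\infty(\Omega_T)$ and $f\in C_c^\infty((\Omega_e)_T)$, and solve
\begin{equation}\label{nonlocal}
\begin{cases}
(\cH^s+q)u=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\le-T.
\end{cases}
\end{equation}
The \emph{exterior Cauchy data} are the pairs $(f,\Lambda f)$, where $\Lambda f:=\cH^su|_{(\Omega_e)_T}$. Precise definitions are given in Section \ref{S2}.

Lin, Lin and Uhlmann \cite[Theorem 1.1]{LLU22} proved that partial exterior data determine the lateral data. In their theorem $q=0$, and $\sigma$ is real, symmetric, Lipschitz, independent of time and equal to the identity $\mathbf I_n$ in $\Omega_e$. Infinitely many inputs are used, and the response is observed on a cylinder $W_T$. We address two questions raised by that result.

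\begin{itemize}
\item[\textbf{(1)}] \textbf{Equivalence.} Does the reduction hold in the whole class \eqref{ell}, and can it be reversed?
\item[\textbf{(2)}] \textbf{Small data.} What is determined when sources and observations are confined to small sets in time as well as in space, or when there is only one source?
\end{itemize}

\medskip
\noindent$\bullet$ \textbf{Literature review.} Exterior inverse problems for fractional operators go back to \cite{GSU}, and \cite{GRSU} shows that any nonzero input determines a potential. For $\cH^s+q$ with known $\sigma(x)$, the potential was recovered in \cite{LLR,BS}. Reductions of nonlocal elliptic problems to local ones appear in \cite{GU,CGRU}.

The strongest parabolic reduction that we know is \cite[Theorem 1.1]{LLU23}. It allows a variable exterior coefficient, provided that $\Omega_e$ is connected and $\sigma$ is real, symmetric, of class $C^2$ and independent of time. It uses all inputs in a cylinder $W_T$ and gives no converse. Smooth time-independent metrics were recovered up to isometry in \cite{FGKU,FGKRSU}, and together with a potential in \cite{FKU}. Those proofs pass through spectral theory and the wave equation, which are not available in the class \eqref{ell}. Fractional powers for that class were studied in \cite{LN}. Time-dependent coefficients in other nonlocal models are treated in \cite{LRZ,KU}.

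For time-fractional diffusion, one designed input replaces many measurements in \cite{KLLY}, and memory is used to work with late observations in \cite{JK}. An initial-to-final inverse problem for the local heat equation is studied in \cite{AAC}.

\medskip
Our standing assumptions are the following.

\begin{itemize}
\item[\textbf{(S)}] The matrices $\sigma_1,\sigma_2$ satisfy \eqref{ell} and coincide in $\R\times\Omega_e$. The potentials $q_1,q_2\in L^\infty(\Omega_T)$ are arbitrary. For $j=1,2$, the objects associated with $(\sigma_j,q_j)$ are denoted by $\cH_j$, $\Lambda_j$ and $\cC^{(j)}_{\Sigma_J}$.
\end{itemize}

The first theorem answers question \textbf{(1)}.

\begin{thm}[Equivalence]\label{T1}
Assume $\mathbf{(S)}$. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets, and suppose that one of the following holds.
\begin{itemize}
\item[(A)] Both sets contain $N\cap\Omega_e$ for some neighborhood $N$ of $\overline\Omega$.
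\item[(B)] $\Omega_e$ is connected, and the common coefficient in $\R\times\Omega_e$ is real, symmetric and locally Lipschitz.
\end{itemize}
If $\Lambda_1f=\Lambda_2f$ in $(W_2)_T$ for all $f\in C_c^\infty((W_1)_T)$, then $\cC^{(1)}_{\Sigma_T}=\cC^{(2)}_{\Sigma_T}$.

Conversely, if $\cC^{(1)}_{\Sigma_T}=\cC^{(2)}_{\Sigma_T}$ and $q_1=q_2=0$, then $\Lambda_1=\Lambda_2$ for every $s\in(0,1)$. The converse requires neither {\rm(A)} nor {\rm(B)}.
\end{thm}

In case (A) no regularity is imposed on $\sigma_j$ anywhere. In case (B) none is imposed in $\Omega$, and $W_1,W_2$ may be disjoint. This case contains the comparison theorem of \cite{LLU23}. It also contains that of \cite{LLU22} for connected $\Omega_e$, which is the setting of the unique continuation argument there.

For question \textbf{(2)} we introduce a class of inputs. Set
\[
\Theta(\lambda):=(\sin\pi\lambda,\sin\pi^2\lambda,\dots,\sin\pi^n\lambda).
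\]
A \emph{pulse starting at time $a$} is a function which vanishes for $t\le a$ and has the form
\begin{equation}\label{pulse}
f(t,x)=\eta(t,x)\exp\Big(-\frac1{\sqrt{t-a}}+x\cdot\Theta\Big(\frac1{t-a}\Big)\Big)\qquad\text{for }t>a,
\end{equation}
where $\eta\in C_c^\infty((\Omega_e)_T)$ and $\eta(a,\cdot)\not\equiv0$. A pulse belongs to $C_c^\infty((\Omega_e)_T)$. It does not depend on the unknown coefficients, and its support can be arbitrarily small.

\begin{thm}[One pulse and one point]\label{T2}
Assume $\mathbf{(S)}$, let $\Omega_e$ be connected, and let $\sigma_j=\mathbf I_n$ in $\R\times\Omega_e$. Fix $-T<a<b<T$, a point $x_0\in\Omega_e$ and a pulse $f$ starting at time $a$. Then $\Lambda_1f$ and $\Lambda_2f$ are smooth. With $J=(a,b)$, consider the statements:
\begin{itemize}
\item[(i)] $\Lambda_1f$ and $\Lambda_2f$ have the same Taylor series at $(b,x_0)$;
\item[(ii)] $\cC^{(1)}_{\Sigma_J}=\cC^{(2)}_{\Sigma_J}$;
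\item[(iii)] $\Lambda_1g=\Lambda_2g$ in $(\Omega_e)_J$ for all $g\in C_c^\infty((\Omega_e)_T)$ vanishing for $t\le a$.
\end{itemize}
Then {\rm(iii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)}. If $q_1=q_2=0$, the three statements are equivalent.
\end{thm}

Between the end of the pulse and the time $b$, the medium may change in an arbitrary measurable way while nothing is emitted or recorded. The lateral data for that period are determined all the same. This identifies the information carried by any pair of space-time windows.

\begin{cor}[Arbitrary windows]\label{C1}
Let $\Omega$ and $\sigma_j$ be as in Theorem \ref{T2}, and let $q_1=q_2=0$. Let $O_1,O_2\subset(\Omega_e)_T$ be nonempty open sets with
\[
a:=\inf\{t:(t,x)\in O_1\}<b:=\sup\{t:(t,x)\in O_2\}.
\]
Then $\Lambda_1f=\Lambda_2f$ in $O_2$ for all $f\in C_c^\infty(O_1)$ if and only if $\cC^{(1)}_{\Sigma_J}=\cC^{(2)}_{\Sigma_J}$, where $J=(a,b)$.
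\end{cor}

Uniqueness theorems for the local problem now yield single measurement theorems for the nonlocal one. Here is an example with time-dependent coefficients.

\begin{cor}[Global uniqueness]\label{C2}
In the setting of Theorem \ref{T2}, let $\sigma_j=\gamma_j\mathbf I_n$, where $\gamma_j(t,x)$ is real and piecewise constant in $t$, with finitely many unknown switching times. If $n\ge3$, assume also that $\gamma_j(t,\cdot)|_\Omega$ is Lipschitz. Then {\rm(i)} implies $\gamma_1=\gamma_2$ a.e.\ in $\Omega_J$.
\end{cor}

In view of \cite{GRSU}, one might hope that every nonzero input can replace the pulse. This is false. The connectedness of $\Omega_e$ cannot be omitted either.

\begin{thm}[Non-uniqueness]\label{T3}
Let $\sigma_1=\mathbf I_n$ and $q_1=q_2=0$. In each case below there is a smooth, real, symmetric, time-independent $\sigma_2$ satisfying $\mathbf{(S)}$ which has the stated property, although $\cC^{(1)}_{\Sigma_J}\ne\cC^{(2)}_{\Sigma_J}$ for every $J$.
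\begin{itemize}
\item[(a)] $\Omega=\{|x|<1\}$, and $\Lambda_1f=\Lambda_2f$ in $(\Omega_e)_T$ for every input $f$ invariant under the rotations of the $(x_1,x_2)$-plane.
\item[(b)] $\Omega=\{1<|x|<2\}$, and $\Lambda_1f=\Lambda_2f$ in $W_T$ for all $f\in C_c^\infty(W_T)$, where $W=\{|x|>2\}$.
\end{itemize}
\end{thm}

We do not determine a general $\sigma(t,x)$ itself; by Theorem \ref{T1}, for $q=0$ that question coincides with the local one. We also leave open whether the exterior regularity in (B) is necessary, and whether every nonzero input suffices for scalar coefficients.

The proofs start from the moment argument of \cite{GU,FGKU,LLU22}, which we adapt to rough coefficients. It splits one nonlocal measurement into local evolutions, one for each earlier time $r$, with the unknown initial state $u(r,\cdot)$. Just after the input is switched on, this state differs from the known function $f(r,\cdot)$ by an exponentially small error. Hence the onset of $f$ reveals the local propagator. A pulse runs through a complete family of profiles during its onset, and backward uniqueness in $\Omega_e$ then supplies the intermediate times.

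Section \ref{S2} treats the forward problems. Section \ref{S3} contains the moment equation and two continuation lemmas. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are proved in Section \ref{S4}, and the remaining results in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\R^n)$ or $L^2(\R^{n+1})$. The inner product is linear in its first argument. Positive constants $C,c$ may change from line to line.

We use Lions' theorem \cite[Chapter XVIII]{DL}. For $\phi\in L^2(\R^n)$ and $F\in L^2(J;H^{-1}(\R^n))$, the problem $\cH w=F$, $w(a)=\phi$ has a unique solution in $L^2(J;H^1(\R^n))$. This solution lies in $C(\overline J;L^2(\R^n))$, depends continuously on the data and satisfies the energy identity. The same holds with $H^1_0(\Omega)$ in place of $H^1(\R^n)$, and for the backward problem for $\cH_*:=-\p_t-\nabla\cdot(\sigma^*\nabla)$.

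\begin{defi}[Lateral Cauchy data]
For $V\in L^2(J;H^1(\Omega))$ and $\Phi\in H^1(J;H^1(\Omega))$ with $\Phi(b)=0$, set
\[
\mathcal NV(\Phi):=\int_{\Omega_J}\big(\sigma\nabla V\cdot\nabla\overline\Phi-V\p_t\overline\Phi\big)\,dx\,dt.
\]
Let $\cD$ be the space of those $V$ for which $\mathcal NV(\Phi)=0$ whenever $\Phi|_{\Sigma_J}=0$. These are the weak solutions in \eqref{localdata}, and $\sigma\p_\nu V|_{\Sigma_J}$ means the functional $\mathcal NV$.
\end{defi}

For $t\ge r$, let $U(t,r)\phi$ be the value at time $t$ of the solution of $\cH w=0$ in $(r,\infty)\times\R^n$ with $w(r)=\phi$. Then $U(t,r)U(r,r')=U(t,r')$, and $r\mapsto U(t,r)^*h$ solves $\cH_*\psi=0$ with $\psi(t)=h$. Energy estimates for $w$ and for $w-\phi$ give
\begin{gather}
\norm{U(t,r)\phi}^2+2c_0\int_r^t\norm{\nabla U(t',r)\phi}^2dt'\le\norm\phi^2,\label{energy}\\
\norm{U(t,r)\phi-\phi}\le C\sqrt{t-r}\,\norm{\nabla\phi}\qquad\text{for }\phi\in H^1(\R^n).\label{sqrt}
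\end{gather}
The adjoints obey the analogous bounds. In particular, both families consist of contractions and are strongly continuous in $(t,r)$.

The next lemma is a local form of Davies' exponential weight estimate \cite{Dav}.

\begin{lem}\label{L:small}
Let $\omega\Subset D$ be open sets in $\R^n$. Let $w\in C([r,\infty);L^2(\R^n))\cap L^2_{\rm loc}([r,\infty);H^1(\R^n))$ solve $\cH w=0$ in $(r,\infty)\times D$. Suppose that $w(r)=0$ in $D$ and $\norm{w(t)}\le m$ for all $t$. Then
\[
\norm{w(r+\tau)}_{L^2(\omega)}+\norm{\nabla w}_{L^2((r,r+\tau)\times\omega)}\le Cme^{-c/\tau}\qquad\text{for }0<\tau\le2T,
\]
where $C,c$ depend only on $c_0,\omega,D,T$.
\end{lem}

\begin{proof}
Take $0<d<\dist(\omega,\R^n\setminus D)$ and $\mu>0$, and let
\[
\zeta(x):=\exp\big(\mu(d-\dist(x,\omega))_+\big)-1.
\]
This function has compact support in $D$ and satisfies $|\nabla\zeta|\le\mu(\zeta+1)$. Testing the equation with $\zeta^2w$ gives, with $C_1=8c_0^{-3}$,
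\[
\frac d{dt}\norm{\zeta w}^2+c_0\norm{\zeta\nabla w}^2\le C_1\mu^2\big(\norm{\zeta w}^2+m^2\big).
\]
By Gronwall's inequality,
\[
\norm{\zeta w(r+\tau)}^2+c_0\int_r^{r+\tau}\norm{\zeta\nabla w}^2dt\le m^2\big(e^{C_1\mu^2\tau}-1\big).
\]
Choose $\mu=d/(C_1\tau)$, so that the right side is $m^2(e^{\mu d}-1)$. Since $\zeta=e^{\mu d}-1$ on $\omega$, the claim follows.
\end{proof}

\subsection{The operator $\cH^s$ and its energy space}

The formula
\[
\cP_\tau u(t):=U(t,t-\tau)u(t-\tau)
\]
defines a strongly continuous contraction semigroup on $L^2(\R^{n+1})$. Let $\HH^s$ be the space with norm
\[
\norm u_{\HH^s}^2:=\int_{\R^{n+1}}\big(1+|\rho|^s+|\xi|^{2s}\big)|\widehat u(\rho,\xi)|^2d\rho\,d\xi,
\]
where $\widehat u$ is the unitary Fourier transform in $(t,x)$. As in \cite{LLU22}, we define $\cH^s$ by Balakrishnan's formula, which we use in the weak form
\begin{equation}\label{form}
\langle\cH^su,\varphi\rangle=\B(u,\varphi):=c_s\int_0^\infty(u-\cP_\tau u,\varphi)\frac{d\tau}{\tau^{1+s}},\qquad c_s:=\frac s{\Gamma(1-s)}.
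\end{equation}
The operator theory of $\cH^s$ is developed in \cite{LN}. We need only two estimates, which we prove by a standard real interpolation argument.

\begin{lem}\label{L:form}
For $u,\varphi\in\HH^s$, the integral \eqref{form} converges absolutely, and $|\B(u,\varphi)|\le C\norm u_{\HH^s}\norm\varphi_{\HH^s}$. For every $u\in L^2(\R^{n+1})$, the function $e_u(\tau):=2\re(u-\cP_\tau u,u)$ is nonnegative, and
\begin{equation}\label{lower}
\norm u_{\HH^s}^2\le C\Big(\norm u^2+\int_0^1e_u(\tau)\frac{d\tau}{\tau^{1+s}}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $S_\tau u(t):=u(t-\tau)$ and
\[
K(\tau)^2:=\inf_{\psi\in L^2(\R;H^1(\R^n))}\big(\norm{u-\psi}^2+\tau\norm{\nabla\psi}^2\big)=\int\frac{\tau|\xi|^2}{1+\tau|\xi|^2}|\widehat u|^2d\rho\,d\xi.
\]
Plancherel's theorem and scaling give
\begin{equation}\label{normeq}
\norm u_{\HH^s}^2\simeq\norm u^2+\int_0^1\big(\norm{u-S_\tau u}^2+K(\tau)^2\big)\frac{d\tau}{\tau^{1+s}}.
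\end{equation}
Splitting $u=(u-\psi)+\psi$ and using \eqref{energy} and \eqref{sqrt}, we obtain
\begin{equation}\label{PS}
\norm{\cP_\tau u-S_\tau u}+\norm{\cP_\tau^*u-S_{-\tau}u}\le CK(\tau).
\end{equation}
Consequently
\begin{equation}\label{square}
\int_0^\infty\big(\norm{u-\cP_\tau u}^2+\norm{u-\cP_\tau^*u}^2\big)\frac{d\tau}{\tau^{1+s}}\le C\norm u_{\HH^s}^2.
\end{equation}

Put $h(\tau):=(u-\cP_\tau u,\varphi)$ and $g(\tau):=(u-\cP_\tau u,\varphi-\cP_\tau^*\varphi)=2h(\tau)-h(2\tau)$. As $h$ is bounded, $h(\tau)=\sum_{k\ge0}2^{-k-1}g(2^k\tau)$. Therefore
\[
\int_0^\infty|h(\tau)|\frac{d\tau}{\tau^{1+s}}\le\frac1{2-2^s}\int_0^\infty|g(\tau)|\frac{d\tau}{\tau^{1+s}}.
\]
The first assertion follows from \eqref{square} and the Cauchy--Schwarz inequality.

Next, \eqref{energy} gives
\[
e_u(\tau)=\norm{u-\cP_\tau u}^2+\norm u^2-\norm{\cP_\tau u}^2\ge\norm{u-\cP_\tau u}^2+2c_0\int_0^\tau\norm{\nabla\cP_{\tau'}u}^2d\tau'.
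\]
Take $\psi=\cP_{\tau'}u$ in the definition of $K(\tau)$ and average over $\tau'\in(0,\tau)$. Together with \eqref{PS}, this yields
\[
K(\tau)^2\le\frac1\tau\int_0^\tau e_u(\tau')\,d\tau'+\frac{e_u(\tau)}{2c_0},\qquad\norm{u-S_\tau u}^2\le2e_u(\tau)+CK(\tau)^2.
\]
Inserting these bounds in \eqref{normeq} and using Tonelli's theorem proves \eqref{lower}.
\end{proof}

\subsection{The exterior value problem}

Define the closed subspaces
\[
\HH^s_J:=\{u\in\HH^s:u=0\text{ for }t\notin J\},\qquad\VV_J:=\{u\in\HH^s_J:u=0\text{ in }(\Omega_e)_J\}.
\]
We write $\HH^s_T$ and $\VV_T$ when $J=(-T,T)$. Since $s/2<1/2$, multiplication by the indicator function $\chi_J(t)$ maps $\HH^s$ into $\HH^s_J$; see \cite[Chapter 1, Theorem 11.4]{LM}. The potential $q$ is extended by zero.

\begin{prop}[Well-posedness]\label{P:wp}
Let $X$ be $\HH^s_J$ or $\VV_J$, and let $X^*$ be its antidual. For every $F\in X^*$ there is a unique $v\in X$ such that
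\[
\B(v,\varphi)+(qv,\varphi)=F(\varphi)\qquad\text{for all }\varphi\in X.
\]
Moreover $\norm v_{\HH^s}\le C\norm F_{X^*}$, with $C$ independent of $J$.
\end{prop}

\begin{proof}
Let $\lambda^s=1+\norm q_{L^\infty}$. Multiplication by $e^{\pm\lambda t}$ is bounded on $\HH^s_T$ and preserves $X$. For $w=e^{-\lambda t}v$ we have $(\cP_\tau v,e^{-2\lambda t}v)=e^{-\lambda\tau}(\cP_\tau w,w)$. Hence
\[
\re\B(v,e^{-2\lambda t}v)=\lambda^s\norm w^2+\frac{c_s}2\int_0^\infty e^{-\lambda\tau}e_w(\tau)\frac{d\tau}{\tau^{1+s}}.
\]
By Lemma \ref{L:form}, the form $\B(v,e^{-2\lambda t}\varphi)+(qv,e^{-2\lambda t}\varphi)$ is bounded and coercive on $\HH^s_T$. Apply the Lax--Milgram theorem on $X$.
\end{proof}

The \emph{solution} of \eqref{nonlocal} is the unique $u\in f+\VV_T$ with $\B(u,\varphi)+(qu,\varphi)=0$ for all $\varphi\in\VV_T$. We set $\langle\Lambda f,h\rangle:=\B(u,h)$ for $h\in C_c^\infty((\Omega_e)_T)$. The next lemma shows that the interior responds to the input with a delay.

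\begin{lem}[Causality and delay]\label{L:delay}
Let $Q\subset\Omega_e$ be compact and $J=(a,b)$. Suppose that the input $f$ is supported in $[a,T)\times Q$. Then $u=0$ for $t<a$, and
\begin{gather}
\B(u,\varphi)=\B(\chi_Ju,\varphi)\qquad\text{for all }\varphi\in\HH^s_J,\label{causal}\\
\norm{\chi_J(u-f)}\le Ce^{-c/(b-a)}\norm f.\label{delay}
\end{gather}
The constants $C,c$ depend on $Q$, but not on $f$ or $J$.
\end{lem}

\begin{proof}
If $\varphi$ vanishes for $t>t_0$, then $\B(u,\varphi)$ involves only the values of $u$ for $t<t_0$. With $t_0=a$, this shows that $\chi_{(-T,a)}u\in\VV_{(-T,a)}$ solves the homogeneous problem of Proposition \ref{P:wp}, so it is zero. With $t_0=b$, we get \eqref{causal}, and the same identity for $f$.

It follows that $v=\chi_J(u-f)$ solves the problem of Proposition \ref{P:wp} in $\VV_J$ with $F=-\B(f,\cdot)$. Let $\varphi\in\VV_J$. Then $(f,\varphi)=0$, and $(\cP_\tau f,\varphi)=0$ for $\tau\ge b-a$. Apply Lemma \ref{L:small} to $U(\cdot,r)f(r)$ with $\omega=\Omega$ and $D=\R^n\setminus Q$. We obtain
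\[
|\B(f,\varphi)|\le C\norm f\norm\varphi\int_0^{b-a}e^{-c/\tau}\frac{d\tau}{\tau^{1+s}},
\]
which implies \eqref{delay} with a smaller $c$.
\end{proof}

\section{The moment equation and its consequences}\label{S3}

From now on we assume $\mathbf{(S)}$. We write $\cH$ for the common restriction of $\cH_1$ and $\cH_2$ to $\R\times\Omega_e$, and attach the index $j$ to the objects of Section \ref{S2}.

\subsection{Derivation of the moment equation}

In this subsection $u_1,u_2\in\HH^s_T$ are any two functions with $u_1=u_2$ in $(\Omega_e)_T$. For a.e.\ $r$ put
\begin{equation}\label{wr}
w_r(t):=U_1(t,r)u_1(r)-U_2(t,r)u_2(r)\quad\text{for }t\ge r,
\end{equation}
and $w_r(t):=0$ for $t<r$. Since $w_r(r)=0$ in $\Omega_e$, this function solves $\cH w_r=0$ in all of $\R\times\Omega_e$. Let $m(r):=\norm{u_1(r)}+\norm{u_2(r)}$, which is integrable. For $\omega\Subset\Omega_e$ and $-T<r<t\le T$, Lemma \ref{L:small} gives
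\begin{equation}\label{wsmall}
\norm{w_r(t)}_{L^2(\omega)}+\norm{\nabla w_r}_{L^2((r,t)\times\omega)}\le Cm(r)e^{-c/(t-r)}.
\end{equation}
Define the moments
\[
M_k(t,x):=\int_{-T}^t\frac{w_r(t,x)}{(t-r)^{1+s+k}}\,dr,\qquad(t,x)\in(\Omega_e)_T,\quad k=0,1,2,\dots
\]

\begin{lem}\label{L:moment}
Each $M_k$ lies in $L^2(-T,T;H^1(\omega))$ for all $\omega\Subset\Omega_e$. In $(\Omega_e)_T$ we have
\begin{equation}\label{momenteq}
\cH_1^su_1-\cH_2^su_2=-c_sM_0,\qquad\cH M_k=-(1+s+k)M_{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta>0$. Summing \eqref{wsmall} over dyadic ranges of $t-r$ shows that the norm of $(t-r)^{-\beta}w_r$ in $L^2(-T,T;H^1(\omega))$ is at most $C_\beta m(r)$. This proves the first assertion. Moreover,
\[
\cH\big((t-r)^{-\beta}w_r\big)=-\beta(t-r)^{-\beta-1}w_r
\]
weakly in $(\Omega_e)_T$. There is no contribution from $t=r$, because $(t-r)^{-\beta}w_r(t)\to0$ in $L^2(\omega)$ as $t\downarrow r$. Integration in $r$ gives the second identity in \eqref{momenteq}. The first follows from \eqref{form} and Fubini's theorem, since $u_1=u_2$ in $(\Omega_e)_T$ and $(\cP_{1,\tau}u_1-\cP_{2,\tau}u_2)(t)=w_{t-\tau}(t)$.
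\end{proof}

We use the following fact, as in \cite{GU,FGKU,LLU22}.

\begin{lem}\label{L:det}
Suppose that $e^{c/\tau}g(\tau)\in L^1(0,2T)$ for some $c>0$, and that $\int_0^{2T}g(\tau)\tau^{-1-s-k}d\tau=0$ for all integers $k\ge0$. Then $g=0$ a.e.
\end{lem}

\begin{proof}
The function $z\mapsto\int_0^{2T}g(\tau)\tau^{-1-s}e^{z/\tau}d\tau$ is holomorphic for $\re z<c$ and vanishes to infinite order at $0$, so it is zero. On the imaginary axis it is a Fourier transform in the variable $1/\tau$.
\end{proof}

\begin{prop}\label{P:open}
Let $W\subset\Omega_e$ be open, and suppose that $\cH_1^su_1=\cH_2^su_2$ in $W_T$. Then, for a.e.\ $r$, we have $w_r(t)=0$ in $W$ for all $t\le T$.
\end{prop}

\begin{proof}
By \eqref{momenteq}, all $M_k$ vanish in $W_T$. For $h\in C_c^\infty(W_T)$, put $g(\tau):=(\cP_{1,\tau}u_1-\cP_{2,\tau}u_2,h)$. This function is continuous, vanishes for $\tau\ge2T$, and is $O(e^{-c/\tau})$ by \eqref{wsmall}. Its moments in Lemma \ref{L:det} are $(M_k,h)=0$, so $g\equiv0$. Thus, for every $\tau>0$, we have $w_{t-\tau}(t,x)=0$ a.e.\ in $W_T$. Fubini's theorem and continuity in $t$ finish the proof.
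\end{proof}

For a Euclidean exterior, a single point is enough.

\begin{prop}\label{P:point}
Let $\Omega_e$ be connected and $\sigma_j=\mathbf I_n$ in $\R\times\Omega_e$. Then $\cH_1^su_1-\cH_2^su_2$ is smooth in $(\Omega_e)_T$. If it vanishes to infinite order at $(b,x_0)\in(\Omega_e)_T$, then for each $h\in C_c^\infty(\Omega_e)$ we have $(w_r(b),h)=0$ for a.e.\ $r<b$.
\end{prop}

\begin{proof}
A solution of the heat equation near the closure of $Z=(t-\varrho^2,t)\times B_\varrho(x)$ satisfies the classical interior estimate
\[
|\p_x^\alpha w(t,x)|\le C_\varrho^{1+|\alpha|}|\alpha|!\,\norm w_{L^2(Z)}.
\]
Combine it with \eqref{wsmall} and $\p_tw_r=\Delta w_r$. For $x$ in a compact subset of $\Omega_e$ and $-T<r<t<T$, we get
\[
|\p_t^l\p_x^\alpha w_r(t,x)|\le C^{1+|\alpha|+2l}(|\alpha|+2l)!\,m(r)e^{-c/(t-r)}.
\]
We may therefore differentiate under the integral. Each $M_k$ is smooth in $(\Omega_e)_T$ and real analytic in $x$.

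If $M_0$ vanishes to infinite order at $(b,x_0)$, then so does every $M_k$, by \eqref{momenteq}. Hence $M_k(b,\cdot)=0$ in the connected set $\Omega_e$. Now apply Lemma \ref{L:det} to $g(\tau)=(w_{b-\tau}(b),h)$, which is bounded by $Cm(b-\tau)e^{-c/\tau}$.
\end{proof}

\begin{rmk}\label{R:smooth}
In this setting $\Lambda_jf$ is smooth for every input $f$. Indeed, the proposition applied to the pairs $(\sigma_j,u_j)$ and $(\mathbf I_n,f)$ shows that $\Lambda_jf-(\p_t-\Delta)^sf$ is smooth, and the Fourier transform of $(\p_t-\Delta)^sf$ decreases rapidly.
\end{rmk}

\subsection{Continuation in space and in time}

\begin{lem}\label{L:ucp}
Assume {\rm(A)} or {\rm(B)}, and let $w\in C(\overline J;L^2(\R^n))\cap L^2(J;H^1(\R^n))$. Suppose that $\cH w=0$ in $(\Omega_e)_J$ and $w(a)=0$, or that $\cH_*w=0$ in $(\Omega_e)_J$ and $w(b)=0$. If $w$ vanishes in $(W_1)_J$ or in $(W_2)_J$, then it vanishes in $(\Omega_e)_J$.
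\end{lem}

\begin{proof}
Under (A), the function $\chi_{\Omega_e}w$ vanishes near $\overline\Omega$. It therefore solves the forward or backward equation for $\sigma_1$ in all of $J\times\R^n$ with zero data, and is zero.

Under (B), apply parabolic unique continuation to the real and imaginary parts of $w$, reversing time in the backward case. The result we use states that, for real symmetric elliptic coefficients which are locally Lipschitz in $(t,x)$, a solution in $J\times D$ with $D$ connected is zero if it vanishes in $J\times W$ for some nonempty open $W\subset D$; see \cite{EV,KT}.
\end{proof}

The next lemma is a simple case of backward uniqueness in exterior domains \cite{ESS}. Since both endpoint values vanish, Rellich's lemma gives a short proof.

\begin{lem}\label{L:back}
Let $\Omega_e$ be connected, and let $w\in C(\overline J;L^2(\Omega_e))$ solve $(\p_t-\Delta)w=0$ or $(\p_t+\Delta)w=0$ in $(\Omega_e)_J$. If $w(a)=w(b)=0$, then $w=0$.
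\end{lem}

\begin{proof}
After reversing time if necessary, we have $\p_tw=\Delta w$. The entire $L^2(\Omega_e)$-valued function $\widetilde w(z):=\int_a^be^{zt}w(t)\,dt$ satisfies $(\Delta+z)\widetilde w(z)=0$ in $\Omega_e$. By Rellich's lemma \cite{Rel}, a square integrable solution of this equation outside a ball vanishes there when $z>0$. Analyticity in $x$ gives $\widetilde w(z)=0$ in $\Omega_e$ for $z>0$, hence for all $z\in\C$. Fourier inversion yields $w=0$.
\end{proof}

\section{From the nonlocal to the local, and back}\label{S4}

We compare both kinds of data with the following condition on the propagators:
\begin{equation}\label{E}
U_1(t,r)\phi=U_2(t,r)\phi\ \text{ in }\Omega_e\quad\text{for all }\phi\in C_c^\infty(\Omega_e),\ a\le r\le t\le b.\tag{$E_J$}
\end{equation}

\subsection{Auxiliary results on the exterior propagator}

\begin{prop}\label{P:local}
Condition \eqref{E} holds if and only if $\cC^{(1)}_{\Sigma_J}=\cC^{(2)}_{\Sigma_J}$.
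\end{prop}

\begin{proof}
For $F\in C_c^\infty((\Omega_e)_J)$, let $w_j^F(t):=\int_a^tU_j(t,r)F(r)\,dr$. This is the unique element of $L^2(J;H^1(\R^n))$ such that
\begin{equation}\label{weakF}
\int_{J\times\R^n}\big(\sigma_j\nabla w_j^F\cdot\nabla\overline\Phi-w_j^F\p_t\overline\Phi\big)\,dx\,dt=(F,\Phi)
\end{equation}
for all $\Phi\in H^1(J;H^1(\R^n))$ with $\Phi(b)=0$. By strong continuity of $U_j$, condition \eqref{E} is equivalent to
\begin{equation}\label{source}
w_1^F=w_2^F\text{ in }(\Omega_e)_J\qquad\text{for all }F\in C_c^\infty((\Omega_e)_J).
\end{equation}

Suppose first that the lateral data agree. Choose $V\in\cD_2$ with the same Cauchy data as $w_1^F|_{\Omega_J}\in\cD_1$. Let $w$ equal $V$ in $\Omega_J$ and $w_1^F$ in $(\Omega_e)_J$. The traces match, so $w\in L^2(J;H^1(\R^n))$. The conormal derivatives match, so $w$ satisfies \eqref{weakF} with $j=2$. Thus $w=w_2^F$, which is \eqref{source}.

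For the other direction we prove a Runge property by the usual duality argument.

\medskip
\noindent{\it Claim. The functions $w_1^F|_{\Omega_J}$ are dense in $\cD_1$ for the norm of $L^2(J;H^1(\Omega))$.}

\medskip
Let $\ell$ be a bounded linear functional on $L^2(J;H^1(\Omega))$ which annihilates these functions. Solving a backward problem in $\R^n$, we find $\psi\in L^2(J;H^1(\R^n))$ with $\p_t\psi\in L^2(J;H^{-1}(\R^n))$, $\psi(b)=0$ and
\begin{equation}\label{adj}
\ell(Z|_{\Omega_J})=\int_J\big((\sigma_1\nabla Z,\nabla\psi)-\langle Z,\p_t\psi\rangle\big)\,dt\quad\text{for all }Z\in L^2(J;H^1(\R^n)).
\end{equation}
The choice $Z=w_1^F$ gives $(F,\psi)=0$. Hence $\psi=0$ in $(\Omega_e)_J$, and so $\psi\in L^2(J;H^1_0(\Omega))$ because $\Omega$ is Lipschitz.

Extend $\psi$ by zero for $t>b$, and put $\psi_\varepsilon(t):=\varepsilon^{-1}\int_t^{t+\varepsilon}\psi(t')\,dt'$. Then $\psi_\varepsilon\in H^1(J;H^1_0(\Omega))$ and $\psi_\varepsilon(b)=0$. As $\varepsilon\to0$, we have $\psi_\varepsilon\to\psi$ in $L^2(J;H^1(\R^n))$. Since $\psi(b)=0$, also $\p_t\psi_\varepsilon\to\p_t\psi$ in $L^2(J;H^{-1}(\R^n))$. Given $V\in\cD_1$, let $Z$ be an extension of $V$. Then \eqref{adj} yields $\ell(V)=\lim_{\varepsilon\to0}\mathcal N_1V(\psi_\varepsilon)=0$. The claim follows from the Hahn--Banach theorem.

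\medskip
Now assume \eqref{source}. For $V\in\cD_1$, set $\mathcal TV:=V+z$, where $z\in L^2(J;H^1_0(\Omega))$ solves
\[
\cH_2z=\nabla\cdot((\sigma_2-\sigma_1)\nabla V),\qquad z(a)=0.
\]
Then $\mathcal TV$ is the unique element of $\cD_2$ with the same lateral trace as $V$, and $\mathcal T$ is continuous in $L^2(J;H^1(\Omega))$. If $V=w_1^F|_{\Omega_J}$, then $\mathcal TV=w_2^F|_{\Omega_J}$ by \eqref{source}. Subtracting the identities \eqref{weakF} for $j=1,2$ shows that $\mathcal N_1V=\mathcal N_2\mathcal TV$ for such $V$. By the claim, this holds for all $V\in\cD_1$. Hence $\cC^{(1)}_{\Sigma_J}\subset\cC^{(2)}_{\Sigma_J}$, and equality follows by symmetry.
\end{proof}

Next we return from the propagator to the nonlocal data, by inverting the source-to-solution map. For smooth elliptic operators, a relation between these two kinds of data is proved in \cite{FGKRSU}, and their equivalence is anticipated in Remark 1.3 there.

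\begin{prop}\label{P:converse}
Let $q_1=q_2=0$ and assume \eqref{E}. Then $\Lambda_1f=\Lambda_2f$ in $(\Omega_e)_J$ for every $f\in C_c^\infty((\Omega_e)_T)$ vanishing for $t\le a$.
\end{prop}

\begin{proof}
By Proposition \ref{P:wp}, the map $\cA_ju:=\B_j(u,\cdot)$ is an isomorphism of $\HH^s_J$ onto $(\HH^s_J)^*$. We first show that, for $g\in L^2(J\times\R^n)$ and a.e.\ $t\in J$,
\begin{equation}\label{inverse}
(\cA_j^{-1}g)(t)=\frac1{\Gamma(s)}\int_a^t(t-r)^{s-1}U_j(t,r)g(r)\,dr.
\end{equation}
The operators $R_\tau:=\chi_J\cP_{j,\tau}$ form a strongly continuous contraction semigroup on $L^2(J\times\R^n)$, and $R_\tau=0$ for $\tau\ge b-a$. Let $-A$ be its generator. The right side of \eqref{inverse} is $u:=A^{-s}g=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}R_\tau g\,d\tau$. If $g\in D(A)$, then $u\in D(A)$ and
\[
g=A^su=c_s\int_0^\infty(u-R_\tau u)\frac{d\tau}{\tau^{1+s}},
\]
by the standard formulas for fractional powers \cite[Section 2.6]{Paz}, \cite[Section IX.11]{Yos}. Since $e_u(\tau)=2\re(u-R_\tau u,u)=O(\tau)$, estimate \eqref{lower} gives $u\in\HH^s_J$. The last display then says that $\cA_ju=g$. This proves \eqref{inverse} for $g\in D(A)$, and for all $g$ by density.

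By \eqref{inverse} and \eqref{E},
\begin{equation}\label{inV}
\cA_1^{-1}g-\cA_2^{-1}g\in\VV_J
\end{equation}
for all $g\in C_c^\infty((\Omega_e)_J)$. The elements of $\HH^s_J$ annihilated by all such $g$ are exactly those of $\VV_J$. Since $\HH^s_J$ is reflexive, these $g$ are dense in the annihilator $\VV_J^\perp\subset(\HH^s_J)^*$. Thus \eqref{inV} holds for all $g\in\VV_J^\perp$.

Let $u_j$ be the solutions with input $f$, and put $g_j:=\cA_j(\chi_Ju_j)$. By \eqref{causal}, we have $g_j\in\VV_J^\perp$, and $g_j=\Lambda_jf$ in $(\Omega_e)_J$. The function
\[
v:=\cA_2^{-1}(g_1-g_2)=\big(\cA_2^{-1}g_1-\cA_1^{-1}g_1\big)+\chi_J(u_1-u_2)
\]
belongs to $\VV_J$ and satisfies $\B_2(v,\varphi)=0$ for all $\varphi\in\VV_J$. Proposition \ref{P:wp} gives $v=0$, that is, $g_1=g_2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
The converse assertion follows from Propositions \ref{P:local} and \ref{P:converse}.

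For the direct assertion, fix $-T<r_0<t<T$, $\phi\in C_c^\infty(W_1)$, and $\theta\in C_c^\infty(0,1)$ with $\int\theta=1$. For $0<\delta<t-r_0$, use the input
\[
f(r,x):=\delta^{-1}\theta\big((r-r_0)/\delta\big)\phi(x),
\]
whose $L^2$ norm is $C\delta^{-1/2}$. Let $u_1,u_2$ be the corresponding solutions. By Proposition \ref{P:open}, we have $U_1(t,r)u_1(r)=U_2(t,r)u_2(r)$ in $W_2$ for a.e.\ $r$. Integrate over $r\in(r_0,r_0+\delta)$, and use \eqref{delay} and the Cauchy--Schwarz inequality:
\[
\Big\|\int_{r_0}^{r_0+\delta}(U_1-U_2)(t,r)f(r)\,dr\Big\|_{L^2(W_2)}\le\sum_{j=1}^2\int_{r_0}^{r_0+\delta}\norm{u_j(r)-f(r)}\,dr\le Ce^{-c/\delta}.
\]
Letting $\delta\to0$ gives $(U_1-U_2)(t,r_0)\phi=0$ in $W_2$. This holds for all $t\in(r_0,T)$, so Lemma \ref{L:ucp} extends it to $\Omega_e$.

Now fix $t$ and $h\in C_c^\infty(\Omega_e)$, and put $\psi(r):=(U_1(t,r)^*-U_2(t,r)^*)h$. We have just shown that $\psi=0$ in $(-T,t)\times W_1$. Also $\cH_*\psi=0$ in $(-T,t)\times\Omega_e$ and $\psi(t)=0$. By Lemma \ref{L:ucp}, $\psi=0$ in $(-T,t)\times\Omega_e$. By continuity, \eqref{E} holds for $J=(-T,T)$, and Proposition \ref{P:local} applies.
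\end{proof}

\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Smoothness was noted in Remark \ref{R:smooth}, and it gives (iii)$\Rightarrow$(i). If $q_1=q_2=0$, then (ii)$\Rightarrow$(iii) by Propositions \ref{P:local} and \ref{P:converse}. It remains to show that (i) implies \eqref{E}.

Let $u_1,u_2$ be the solutions generated by the pulse. Fix $h\in C_c^\infty(\Omega_e)$ and set
\[
\psi(r):=\big(U_1(b,r)^*-U_2(b,r)^*\big)h,\qquad r\le b.
\]
This function is continuous with values in $L^2(\R^n)$. It solves the backward heat equation in $(-\infty,b)\times\Omega_e$, and $\psi(b)=0$.

\medskip
\noindent{\it Claim. $\psi(a)=0$ in $\Omega_e$.}

\medskip
By (i), Proposition \ref{P:point} and \eqref{wr}, for a.e.\ $r<b$ we have
\[
(f(r),\psi(r))=\big(u_2(r)-f(r),U_2(b,r)^*h\big)-\big(u_1(r)-f(r),U_1(b,r)^*h\big).
\]
The delay estimate \eqref{delay} therefore gives
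\begin{equation}\label{onset}
\int_a^{a+\delta}|(f(r),\psi(r))|^2dr\le Ce^{-c/\delta}\qquad\text{for }0<\delta<b-a.
\end{equation}
Consider the continuous function
\[
G(r,\xi):=\int_{\Omega_e}\eta(r,x)e^{x\cdot\xi}\,\overline{\psi(r,x)}\,dx.
\]
For $r=a+1/\lambda$, formula \eqref{pulse} reads $(f(r),\psi(r))=e^{-\sqrt\lambda}G(r,\Theta(\lambda))$.

Suppose that $G(a,\xi_0)\ne0$ for some $\xi_0\in[-1,1]^n$. The numbers $\pi,\dots,\pi^n$ are linearly independent over $\mathbb Q$. By Kronecker's theorem there are $\lambda_k\to\infty$ with $\Theta(\lambda_k)\to\xi_0$. As $\Theta$ is Lipschitz, there exist $\kappa,\varepsilon>0$ such that, for large $k$,
\[
|G(a+1/\lambda,\Theta(\lambda))|\ge\kappa\qquad\text{for }\lambda_k\le\lambda\le\lambda_k+\varepsilon.
\]
Then \eqref{onset} with $\delta=1/\lambda_k$ yields
\[
\kappa^2\int_{\lambda_k}^{\lambda_k+\varepsilon}e^{-2\sqrt\lambda}\,\frac{d\lambda}{\lambda^2}\le Ce^{-c\lambda_k},
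\]
which is false for large $k$. Thus $G(a,\cdot)$ vanishes on $[-1,1]^n$.

The function $G(a,\cdot)$ is the Fourier--Laplace transform of the compactly supported function $\eta(a,\cdot)\overline{\psi(a)}$, so that product is zero. Hence $\psi(a)$ vanishes on a nonempty open subset of $\Omega_e$. It is real analytic in the connected set $\Omega_e$, and the claim follows.

\medskip
By Lemma \ref{L:back}, $\psi=0$ in $[a,b]\times\Omega_e$. Since $h$ was arbitrary, $(U_1-U_2)(b,r)\phi=0$ in $\Omega_e$ for all $\phi\in C_c^\infty(\Omega_e)$ and $r\in[a,b)$. The function $t\mapsto(U_1-U_2)(t,r)\phi$ thus solves the heat equation in $(r,b)\times\Omega_e$ and vanishes in $\Omega_e$ at both endpoints. A second application of Lemma \ref{L:back} proves \eqref{E}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose that the exterior data agree. Take $(a',y)\in O_1$ and $(b',x_0)\in O_2$ with $a'<b'$. Use a pulse starting at $a'$, with $\eta\in C_c^\infty(O_1)$ and $\eta(a',y)\ne0$. The preceding proof gives \eqref{E} on $(a',b')$. Letting $a'\to a$ and $b'\to b$, we obtain it on $(a,b)$ by continuity. Then Proposition \ref{P:local} applies.

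Conversely, suppose that the lateral data agree, and let $f\in C_c^\infty(O_1)$. The smooth function $\Lambda_1f-\Lambda_2f$ vanishes for $t<a$ by Lemma \ref{L:delay}. It vanishes for $a<t<b$ by Propositions \ref{P:local} and \ref{P:converse}. Hence it vanishes in $O_2$.
\end{proof}

\section{Uniqueness and counterexamples}\label{S5}

Both remaining proofs use a passage to the stationary equation.

\begin{lem}\label{L:elliptic}
Suppose that \eqref{E} holds, and that $\sigma_1,\sigma_2$ are real, symmetric and independent of $t$ for $t\in J$. Then the corresponding operators $L_j=-\nabla\cdot(\sigma_j\nabla)$ have the same Dirichlet-to-Neumann map on $\Sigma$.
\end{lem}

\begin{proof}
For $\phi,h\in C_c^\infty(\Omega_e)$, the functions $(e^{-\tau L_j}\phi,h)$ are analytic in $\tau>0$ and agree for small $\tau$. So they agree for all $\tau$. Taking Laplace transforms gives $(L_1+z)^{-1}\phi=(L_2+z)^{-1}\phi$ in $\Omega_e$ for $z>0$. These two functions therefore have the same Cauchy data on $\Sigma$.

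Their traces are dense in $H^{1/2}(\Sigma)$. Indeed, let $\mu\in H^{-1/2}(\Sigma)$ annihilate them, and regard $\mu$ as an element of $H^{-1}(\R^n)$. Then $\psi=(L_1+z)^{-1}\mu$ vanishes in $\Omega_e$. Thus $\psi\in H^1_0(\Omega)$ and $(L_1+z)\psi=0$ in $\Omega$, which forces $\psi=0$ and $\mu=0$.

Hence the Dirichlet-to-Neumann maps of $L_j+z$ agree for $z>0$. They are continuous at $z=0$, since $0$ is not a Dirichlet eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Theorem \ref{T2} and Proposition \ref{P:local}, condition \eqref{E} holds on $J$, hence on each subinterval. The switching times of $\gamma_1$ and $\gamma_2$ divide $J$ into intervals on which Lemma \ref{L:elliptic} applies.

If $n=2$, then $\Omega$ is simply connected. On such a domain the Dirichlet-to-Neumann map determines a measurable scalar conductivity bounded away from $0$ and $\infty$, by Astala and P\"aiv\"arinta \cite{AP}. If $n\ge3$, it determines a uniformly positive Lipschitz scalar conductivity on a bounded Lipschitz domain, by Caro and Rogers \cite{CR}. So $\gamma_1=\gamma_2$ on each of these intervals.
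\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $Y(x):=(-x_2,x_1,0,\dots,0)$, choose $0\le\beta\in C_c^\infty(\Omega)$ with $\beta\not\equiv0$, and set
\[
\sigma_2:=\mathbf I_n+\beta\,Y\otimes Y.
\]
If $f$ is invariant under the rotations, then so is $u_1$, by uniqueness. Hence $w=U_1(\cdot,r)u_1(r)$ is invariant too. Thus $Y\cdot\nabla w=0$, and so $\cH_2w=0$. It follows that $\cP_{2,\tau}u_1=\cP_{1,\tau}u_1$ and $\B_2(u_1,\cdot)=\B_1(u_1,\cdot)$. Therefore $u_2=u_1$ and $\Lambda_1f=\Lambda_2f$.

Suppose that the lateral data agree on some $J$. By Proposition \ref{P:local} and Lemma \ref{L:elliptic}, the solution of $L_2V=0$ with $V=x_1$ on $\Sigma$ satisfies
\[
\int_\Omega\big(|\nabla V|^2+\beta|Y\cdot\nabla V|^2\big)\,dx=\int_\Omega|\nabla x_1|^2dx.
\]
Dirichlet's principle forces $V=x_1$ and $\beta x_2^2\equiv0$, a contradiction.

(b) We use a change of variables, as in \cite[Section 5]{LLU22}. Let $\vartheta$ be smooth, equal to $\pi$ on $[0,5/4]$ and to $0$ on $[7/4,\infty)$. Let $\mathbf F$ rotate each point $x$ in the $(x_1,x_2)$-plane through the angle $\vartheta(|x|)$. This diffeomorphism preserves volume and maps $\Omega$ onto itself. The matrix $\sigma_2:=(D\mathbf F\,D\mathbf F^T)\circ\mathbf F^{-1}$ equals $\mathbf I_n$ in $\Omega_e$.

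The unitary map $\mathcal R\phi:=\phi\circ\mathbf F^{-1}$ satisfies $U_2\mathcal R=\mathcal RU_1$. It preserves $\VV_T$ and fixes the functions supported in $W$. For $f\in C_c^\infty(W_T)$ we thus have $u_2=\mathcal Ru_1$, and $\Lambda_1f=\Lambda_2f$ in $W_T$.

Finally, take $0\le\phi\in C_c^\infty(W\cap\{x_1>0\})$ with $\phi\not\equiv0$, and let $y=(1/2,0,\dots,0)\in\Omega_e$. For $t>r$, the Gaussian formula for $U_1$ gives
\[
(U_2(t,r)\phi)(y)=(U_1(t,r)\phi)(-y)<(U_1(t,r)\phi)(y).
\]
So \eqref{E} fails for every $J$, and the lateral data differ by Proposition \ref{P:local}.
\end{proof}

\end{document}
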